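# The optimal constant in Pleijel's nodal domain theorem in dimensions three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polterovich conjectured that rectangles give the optimal constant in Pleijel's theorem, and Bobkov asked whether boxes do so in every dimension. We answer Bobkov's question negatively. In high dimension, we randomise base points to construct eigenfunctions of the cube with exponentially more nodal domains than product eigenfunctions. For every $d\ge3$, we prove that the optimal constant over bounded domains is attained and equals the asymptotic optimal partition constant. It exceeds the constant of boxes and is within a factor $4e$ of Pleijel's bound.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded domain with a real orthonormal basis $(u_k)$ of Dirichlet eigenfunctions, ordered by eigenvalue. Let $\mu(u)$ be the number of nodal domains of $u$. Following Helffer and Hoffmann-Ostenhof [HH], put
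$$\mathrm{Pl}(\Omega)=\sup_{(u_k)}\limsup_{k\to\infty}\frac{\mu(u_k)}k .$$
Let $\omega_d$ be the volume of the unit ball, $W=\omega_d(2\pi)^{-d}$ and $\nu=d/2-1$. Weyl's law, $k\sim W|\Omega|\lambda_k^{d/2}$, holds for every bounded open set.

### Previous results

Pleijel [Pl] for $d=2$, and Bérard and Meyer [BM] in general, proved
$$\mathrm{Pl}(\Omega)\le\gamma(d):=\frac1{W\omega_d\,j_{\nu,1}^d}=\Big(\frac2e+o(1)\Big)^d,$$
where $j_{\nu,1}$ is the first positive zero of $J_\nu$. Bourgain [B2] and Steinerberger [St] showed, by very small improvements, that this bound is not sharp. Their arguments bound the number of cells in arbitrary spectral partitions [HH, §§3–4].

Polterovich [Po] asked for the optimal constant. For regular planar domains he conjectured the value $2/\pi$ given by rectangles. Bobkov [Bo] computed the value given by product eigenfunctions of boxes:
$$\rho(d):=\frac1{W(\pi\sqrt d)^d}=\Big(\sqrt{\frac2{\pi e}}+o(1)\Big)^d,\qquad \sqrt{\frac2{\pi e}}=0.4839\ldots$$
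He asked whether $\mathrm{Pl}(\Omega)\le\rho(d)$ for all $\Omega\subset\mathbb R^d$. To my knowledge, $\rho(d)$ was the best known lower bound for $\sup_\Omega\mathrm{Pl}(\Omega)$. Whether a maximising domain exists is raised, for the plane, in [HH, §5].

### New results

**Theorem 1.** For all sufficiently large $d$,
$$\mathrm{Pl}\big((0,1)^d\big)\ge 2^{-d}e^{-11\sqrt d}\ge 1.03^d\rho(d).$$

Define the optimal partition constant
$$\Pi(d)=\sup\Big\{\frac{n}{W\Lambda^{d/2}}:\ D_1,\dots,D_n\subset(0,1)^d\text{ disjoint and open},\ \lambda_1(D_i)\le\Lambda\Big\}.$$

**Theorem 2.** For every $d\ge3$, the maximum of $\mathrm{Pl}(\Omega)$ over bounded domains exists and equals $\Pi(d)$. There is a maximiser whose boundary is smooth except at one point, and for which $\limsup\mu(u_k)/k=\Pi(d)$ in every eigenbasis.

**Theorem 3.** For every $d\ge2$, we have $\Pi(d)>\rho(d)$ and $\gamma(d)/(4e)\le\Pi(d)\le\gamma(d)$.

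So Bobkov's question has a negative answer for every $d\ge3$, and the exponential gap between the known bounds closes to an absolute constant. In high dimension the answer is negative even for convex domains. The planar conjecture is not settled here.

### Method

In Bourgain's de-randomisation [B1], as used by Sartori [Sa] for mass distribution, a fixed arithmetic eigenfunction is viewed from a uniformly random base point. It becomes a random field whose moments are computed by orthogonality, and it is compared with a Euclidean wave on small balls.

Random base points also appear in Theorem 1, where we superpose copies of "Bourgain's eigenfunction" of [Sa], whose Fourier coefficients are all equal. We use many independent base points. Orthogonality gives the variance, and independence gives the higher moments. Each base point carries a radial wave, as in the barrier method of Nazarov and Sodin [NS]. At the required density these waves overlap heavily, so we separate them by negative waves placed at the midpoints of pairs.

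Theorem 2 uses a separate, deterministic construction. Theorem 3 again averages over translates of a single wave.

## 2. Proof of Theorem 1

In this section $d$ is large, and $X\lesssim Y$ means $X\le e^{Cd^{1/3}}Y$ for an absolute constant $C$. This notation absorbs powers of $d$. Put
$$L=\sqrt d,\qquad R=j_{\nu+1,1},\qquad S=\nu+L,\qquad A=\Gamma(\nu+1)(2/\nu)^\nu,\qquad\delta=e^{-L}A .$$
Stirling's formula gives $A=(2/e)^{d/2}d^{O(1)}$, so $\delta\ge0.85^d$.

### 2.1. The radial wave

Let $b(r)=\Gamma(\nu+1)(2/r)^\nu J_\nu(r)$. This is the average of $e^{ir\theta_1}$ over $\theta\in S^{d-1}$, so $|b|,|b'|\le1$. Put $\psi(r)=b(\min(r,\nu))$.

We use the following classical facts [AS, Ch. 9]. For $\alpha>0$, we have $|J_\alpha|\le1$, and $J_\alpha,J_\alpha'>0$ on $(0,\alpha]$. Also
$$R-\nu\asymp\nu^{1/3},\qquad J_\nu(\nu)\asymp\nu^{-1/3},\qquad -J_\nu(R)=-J'_{\nu+1}(R)\asymp\nu^{-2/3},$$
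$$b(r)=\prod_k\big(1-r^2/j_{\nu,k}^2\big),\qquad\sum_kj_{\nu,k}^{-2}=\frac1{4(\nu+1)}.$$
Thus $|b(r)|\le A(\nu/r)^\nu$, and
$$b\ge-A,\qquad |b|\lesssim\psi,\qquad A\lesssim b(\nu)\le A,\qquad A\lesssim-b(R),\qquad |b(r)|\lesssim\delta\ \ (r\ge S).\tag{1}$$

The recurrence $J_\alpha=\frac{\alpha+1}rJ_{\alpha+1}+J'_{\alpha+1}$ gives $0<J_{\alpha+1}(r)\le J_\alpha(r)$ for $0<r\le\alpha$. Since $-b'/b=J_{\nu+1}/J_\nu$, the function $\psi$ is nonincreasing and $\log\psi$ is 1-Lipschitz.

**Lemma 4.**

(a) If $a\ge\nu/2$, $s\ge0$ and $r=\sqrt{a^2+s^2}\le S$, then $\psi(r)\le e^{2L}\psi(a)b(s)$.

(b) For $x\in\mathbb R^d$ and $a>0$, the average of $b(|x-a\theta|)^2$ over $\theta\in S^{d-1}$ is $\lesssim\psi(|x|)^2$.

(c) We have $\omega_dS^dA^2\lesssim e^{2L}/W$ and $\int_{|z|\le S}\psi(|z|)^2dz\lesssim e^{2L}/W$.

*Proof.* (a) Let $t=\min(1,\nu/r)$. The product formula gives $\psi(r)=b(tr)\le b(ta)b(ts)\le e^{2L}\psi(a)\psi(s)$. Since $s^2\le S^2-\nu^2/4<\nu^2$, we have $\psi(s)=b(s)$.

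(b) Put $b_l(r)=\Gamma(\nu+1)(2/r)^\nu J_{\nu+l}(r)$. Gegenbauer's addition theorem states that
$$b(|x-a\theta|)=\sum_{l\ge0}b_l(|x|)\,b_l(a)\,Z_l(\theta\cdot x/|x|).$$
The zonal harmonics $Z_l$ are orthogonal, with mean square $Z_l(1)$. Taking $x=a\theta$ gives $\sum_lZ_l(1)b_l(a)^2=1$. So the average is at most $\sup_lb_l(|x|)^2$. Finally, $0\le b_l\le b$ on $[0,\nu]$, and $|b_l|\le A$ on $[\nu,\infty)$.

(c) Direct calculation gives $\omega_d\nu^dA^2=\nu^2/(d^2W)$, and $(S/\nu)^d\lesssim e^{2L}$. This proves the first bound and controls the integral over $\nu\le|z|\le S$. As $|b(r)|\le A(\nu/r)^\nu$, the integral over $|z|\le\nu$ is at most $\frac d2\omega_d\nu^dA^2$. ∎

### 2.2. The arithmetic eigenfunction

Let $E=d^{10}$, $\ell=\pi\sqrt E$, $Q=(0,\ell)^d$ and $N=\pi^{d/2}E^{d/2-1}/\Gamma(d/2)$. Define
$$K(x,y)=\frac1N\sum_{\xi\in\mathbb N^d,\ |\xi|^2=E}\ \prod_{i=1}^d4\sin\frac{\xi_ix_i}{\sqrt E}\sin\frac{\xi_iy_i}{\sqrt E}.$$
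This is Bourgain's eigenfunction, based at $y$ and antisymmetrised. As a function of $x$, it lies in the Dirichlet eigenspace of $Q$ with eigenvalue $1$. Orthogonality gives
$$\int_QK(x,y)^2dy=\frac{(2\ell)^d}NK(x,x)=\frac{2E}{dW}K(x,x).\tag{2}$$

Let $H=\{y\in Q:y_1<\ell/2\}$. Let $G$ be the set of $x\in H$ such that each $x_i/\ell$ is at distance at least $d^{-2}$ from all fractions with denominator at most $256$.

**Lemma 5.** Uniformly for $x\in G$ and $y\in H$, we have $K(x,y)=b(|x-y|)+O(0.8^d)$.

*Proof.* We use the circle method. Write $e(t)=e^{2\pi it}$, $X=x/2\ell$, $Y=y/2\ell$, $\eta=d/(2\pi E)$ and $\tau=\eta-2it$. With $\vartheta(\tau,z)=\sum_{n\in\mathbb Z}e^{-\pi\tau n^2}e(nz)$,
$$NK(x,y)=\int_{-1/2}^{1/2}e^{\pi\tau E}\prod_{i=1}^dF_i\,dt,\qquad F_i=\vartheta(\tau,X_i-Y_i)-\vartheta(\tau,X_i+Y_i).$$
Stirling's formula gives $e^{\pi\eta E}\eta^{-d/2}=O(EN)$. So errors of size $O(0.75^d\eta^{-d/2})$ in the product are acceptable.

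By Dirichlet's theorem, choose a reduced fraction $a/q$ with $q\le\eta^{-1/2}$ and $|t-a/q|\le\eta^{1/2}/q$. Take $0/1$ whenever $|\tau|<256\eta$. With $\sigma=\eta-2i(t-a/q)$, Poisson summation gives
$$\vartheta(\tau,z)=\sigma^{-1/2}\sum_{k\in\mathbb Z}g_k\,e^{-\pi(z-k/q)^2/\sigma},\qquad g_k=\frac1q\sum_{r\bmod q}e\Big(\frac{ar^2+kr}q\Big).\tag{3}$$
The Gauss sums satisfy $|g_k|\le(2/q)^{1/2}$, and $|g_k|\le q^{-1/2}$ for odd $q$. The absolute values of the Gaussians sum to at most $1+q|\sigma|\eta^{-1/2}\le4$.

If $q|\sigma|\ge256\eta$, it follows that $|F_i|\le8\sqrt2\,(q|\sigma|)^{-1/2}\le0.75\,\eta^{-1/2}$, which is acceptable.

Otherwise $q<256$ and $|\sigma|<256\eta$. The terms of (3) with $|z-k/q|\ge d^{-2}/4$ then total $O(\eta^{-1/2}e^{-cd^5})$, for an absolute $c>0$. Call the other terms significant. Each $F_i$ has at most one significant term. Indeed, each theta function has at most one, and one from each would put $2X_i$ within $d^{-2}/2$ of $q^{-1}\mathbb Z$. There are three cases.

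- If $q\ge3$, then $|g_k|\le2^{-1/2}$, so again $|F_i|\le0.75\,\eta^{-1/2}$.
- If $q=2$, then $g_k=0$ for even $k$, while $|X_1\pm Y_1|\le(1-d^{-2})/2$. So $F_1$ has no significant term, and the product is negligible.
- If $q=1$, then $a=0$, and only the term $k=0$ of $\vartheta(\tau,X_i-Y_i)$ can be significant. The product is $\tau^{-d/2}e^{-\pi|X-Y|^2/\tau}$ up to a negligible error.

The last case is exactly the arc $|\tau|<256\eta$. Extending its main term to all real $t$ is acceptable, since $\int_{|\tau|\ge256\eta}|\tau|^{-d/2}dt=O(16^{-d}\eta^{1-d/2})$. Polar coordinates and Fourier inversion in $|\xi|^2$ evaluate the main term as
$$\int_{\mathbb R}\Big(\int_{\mathbb R^d}e^{\pi\tau(E-|\xi|^2)}e(\xi\cdot(X-Y))\,d\xi\Big)dt=N\,b(|x-y|).\qquad∎$$

### 2.3. Random base points

Let $P$ be a Poisson process on $H$ with intensity measure
$$dm=\beta\,dy,\qquad\beta=W2^{-d}e^{-10L}.$$
Note that $m(H)\to\infty$ and $m(H)\le d^{O(d)}$. Norms $\|\cdot\|$ are in $L^2(m)$ or $L^2(m\otimes m)$. For bounded $f$ on $H$, respectively bounded symmetric $f$ on $H^2$, set
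$$I_1(f)=\sum_{v\in P}f(v)-\int f\,dm,$$
$$I_2(f)=\sum_{v\ne w\in P}f(v,w)-2\sum_{v\in P}\int f(v,\cdot)\,dm+\iint f\,dm\,dm,$$
where pairs are ordered.

The moment formula [LP, Ch. 12] expresses $\mathbb EI_k(f)^p$ as a sum over partitions of the $kp$ arguments of $p$ copies of $f$. Each block must have size at least two and contain at most one argument of each copy. A partition contributes the integral of the product, with the arguments in each block identified. In particular $\mathbb EI_k(f)^2=k\|f\|^2$ for $k=1,2$.

**Lemma 6.** Let $k\in\{1,2\}$ and $t>0$. Suppose $f\ge-t$ and $\|f\|\le t$. If $k=2$, suppose also $\sup_v\|f(v,\cdot)\|\le t$. Then $\mathbb P(I_k(f)<-d^7t)\le e^{-d^3}$.

*Proof.* Normalise $t=1$, and first assume $|f|\le1$. We claim that every integral in the moment formula has modulus at most $1$. This is clear for $k=1$.

For $k=2$, a partition defines a loopless multigraph with $p$ edges and minimum degree at least two. Using $|f|\le1$, successively delete edges whose endpoints both have degree at least three. Then integrate out the vertices of degree two by Cauchy–Schwarz. Each edge now contributes either $\|f\|\le1$, or $g(v)=\|f(v,\cdot)\|\le1$ at a remaining vertex $v$. Since $\int g^n\,dm\le1$ for $n\ge2$, the claim follows.

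There are at most $(kp)^{kp}$ partitions. Markov's inequality with $p=2d^3$ gives $|I_k(f)|\le16e\,d^6$ outside an event of probability at most $e^{-2d^3}$.

In general, put $f^\sharp=f1_{\{f>1\}}$. The preceding bound applies to $f-f^\sharp$. If $k=1$, then $I_1(f^\sharp)\ge-\int f^2dm\ge-1$. If $k=2$, put $g^\sharp(v)=\int f^\sharp(v,\cdot)\,dm$. Then $0\le g^\sharp\le1$, $\int g^\sharp dm\le1$, and $I_2(f^\sharp)\ge-2I_1(g^\sharp)-2$. Apply the preceding bound to $g^\sharp$. ∎

### 2.4. The eigenfunction

Define
$$c(a)=e^{3L}\psi(a)1_{[\nu/2,S]}(a),\qquad h_x(v,w)=c\Big(\frac{|v-w|}2\Big)K\Big(x,\frac{v+w}2\Big),$$
$$u(x)=I_1(K(x,\cdot))-I_2(h_x).$$
Every realisation of $u$ lies in the eigenspace of $Q$ with eigenvalue $1$.

The product formula for $b$ gives $c\le e^{3L}b(\nu/2)\le e^{-d/40}$. Lemma 4(c) gives
$$\kappa:=2^d\beta\int_{\mathbb R^d}c(|z|)^2dz\lesssim e^{-2L},\qquad \beta\omega_dS^d\le0.7^d.\tag{4}$$
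The second bound holds because $2^{-d}A^{-2}\lesssim(e/4)^d$ and $e/4<0.7$.

For $x\in G$ we have
$$\|K(x,\cdot)\|\le\delta,\qquad\|h_x\|\le\delta,\qquad-\delta\le h_x\le1,\qquad\|h_x(v,\cdot)\|\lesssim e^{-L}\psi(|x-v|).\tag{5}$$
For the first bound, (2) and Lemma 5 give $\|K(x,\cdot)\|^2\lesssim2^{-d}$. For the second, midpoint and difference coordinates give $\|h_x\|^2\le\kappa\|K(x,\cdot)\|^2$. The third follows from $-2A\le K(x,\cdot)\le2$ on $H$ and the bound on $c$. For the fourth, substitute $w=v+2z$ and use Lemmas 5 and 4(b):
$$\|h_x(v,\cdot)\|^2\le2^d\beta\int c(|z|)^2\big(2b(|x-v-z|)^2+O(0.64^d)\big)dz\lesssim\kappa\,\psi(|x-v|)^2 .$$

**Lemma 7.** Fix $x\in G$ and put $P_x=P\cap B(x,S)$. With probability $1-O(d^3e^{-d^3})$, we have $|P_x|\le d^3$ and
$$u(x)\le\sum_{v\in P_x}K(x,v)-\sum_{v\ne w\in P_x}h_x(v,w)+\Theta,\qquad \Theta\lesssim e^{-L}\psi(\operatorname{dist}(x,P)).\tag{6}$$

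*Proof.* Put $B=H\cap B(x,S)$ and $O=H\setminus B$. By (4), $m(B)\le0.7^d$. So $|P_x|\le d^3$ outside an event of probability at most $e^{-d^3}$. Condition on such a $P_x$, which is independent of $P\cap O$.

Let $g(w)=\int_Bh_x(v,w)\,dm(v)$. By the definitions, $u(x)$ equals the difference of the two sums in (6), plus $O(d^30.7^d)$, plus
$$I_1(K(x,\cdot)1_O)+2I_1(g1_O)-I_2(h_x1_{O\times O})-2\sum_{v\in P_x}I_1(h_x(v,\cdot)1_O).$$
By (5), both $\sup|g|$ and $\|g\|$ are at most $m(B)\le\delta$. By (1), (5) and Lemma 5, Lemma 6 applies with some $t\lesssim\delta$ to each of $-K(x,\cdot)1_O$, $-g1_O$ and $h_x1_{O\times O}$. It applies to $h_x(v,\cdot)1_O$ with some $t\lesssim e^{-L}\psi(|x-v|)$. Add these bounds, using $A\lesssim\psi$. ∎

### 2.5. Separating the base points

Call $v\in P$ *good* if $B(v,S)\subset G$ and no other point of $P$ is within distance $\nu$ of $v$. Consider the truncated Voronoi cells
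$$C_v=\{x:|x-v|\le R,\ |x-v|\le|x-w|\text{ for all }w\in P\}.$$
Their interiors are disjoint.

**Lemma 8.** With probability $1-o(1)$, we have $u<0$ on $\partial C_v$ for every good $v$.

*Proof.* Let $\varepsilon=\exp(-d^{3/2})$, and fix an $\varepsilon$-net in $G$ with $\exp(O(d^{5/2}))$ points. With probability $1-o(1)$, Lemma 7 holds at all net points and $|P|\le2m(H)$. Termwise estimates then give $|\nabla u|\le d^{O(d)}$. So $u$ changes by at most $\delta$ over distance $\varepsilon$.

Let $v$ be good and $x_0\in\partial C_v$. Choose a net point $x$ within $\varepsilon$ of $x_0$, and put $r=|x-v|$. Then $v\in P_x$ and $\operatorname{dist}(x,P)\ge r-2\varepsilon$. So $\Theta\lesssim e^{-L}\psi(r)$, and the first sum in (6) is $\lesssim\psi(r)$. It suffices to show $u(x)<-\delta$.

*Case 1: $P_x=\{v\}$.* Then $x_0$ lies on no bisector of $v$ and another point of $P$, because that point would belong to $P_x$. So $|x_0-v|=R$. By (1), (6) and Lemma 5,
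$$u(x)\le b(R)+\varepsilon+O(0.8^d)+\Theta\le b(R)/2<-\delta.$$

*Case 2: $|P_x|\ge2$.* There is $w\in P_x\setminus\{v\}$ with $\psi(|x-w|)\ge\psi(r)/2$. If $x_0$ lies on a bisector, take the corresponding $w$. Otherwise $r\ge R-\varepsilon\ge\nu$, so $\psi(r)=\min\psi$ and any $w$ will do.

Put $a=|v-w|/2\ge\nu/2$ and $s=|x-(v+w)/2|$. Then
$$a^2+s^2=\tfrac12\big(|x-v|^2+|x-w|^2\big)\le S^2.$$
Lemma 4(a) and the monotonicity of $\psi$ give
$$c(a)b(s)\ge e^L\psi\big(\sqrt{a^2+s^2}\big)\ge e^L\psi(r)/2.$$
Hence $h_x(v,w)\ge e^L\psi(r)/3$. There are at most $d^6$ other pair terms, each at least $-\delta$. So this one term dominates (6), and $u(x)\le-\psi(r)<-\delta$. ∎

### 2.6. Counting

Since $S/\ell=o(d^{-2})$, the set of $v$ with $B(v,S)\subset G$ has measure $(1-O(1/d))|H|$. Fix such a $v$ and add it to $P$. By (4), it is good with probability $1-o(1)$. The new value of $u(v)$, in terms of the original process, is
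$$K(v,v)+I_1(K(v,\cdot))-I_2(h_v)-2I_1(h_v(v,\cdot)).$$
The first term is $1+o(1)$. By (5), the others have second moments $o(1)$, uniformly in $v$.

By the Mecke formula [LP, Ch. 4], the expected number of $v\in P$ that are not good, or have $u(v)\le0$, is therefore $o(m(H))$. So some realisation satisfies Lemma 8 and has at least $m(H)/2$ good points with $u(v)>0$. Each of their cells contains a nodal domain. Thus $\mu(u)\ge\beta\ell^d/4$.

For each integer $n\ge1$, the sine polynomial $u(nx)$ is an eigenfunction of $Q$ with eigenvalue $n^2$ and $n^d\mu(u)$ nodal domains. After normalisation, all these functions belong to one eigenbasis. Weyl's law gives
$$\mathrm{Pl}(Q)\ge\frac{\beta}{4W}\ge2^{-d}e^{-11\sqrt d}.$$
Since $\mathrm{Pl}$ is scale invariant and $\sqrt{\pi e/8}>1.03$, Theorem 1 follows. ∎

## 3. Proof of Theorem 2

### 3.1. The upper bound

This direction is essentially known; compare [HH, Proposition 3.1]. We give the argument for arbitrary bounded domains.

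Take a grid of side $s$, and enlarge its cubes to open cubes $Q_\alpha$ of side $(1+\varepsilon)s$, where $0<\varepsilon<1$. Choose $\chi_\alpha\in C_c^\infty(Q_\alpha)$ with $\sum\chi_\alpha^2=1$ and $\sum|\nabla\chi_\alpha|^2\le C=C(s,\varepsilon)$. We have
$$\sum_\alpha\int|\nabla(\chi_\alpha f)|^2=\int|\nabla f|^2+\int f^2\sum_\alpha|\nabla\chi_\alpha|^2.$$
So each nodal domain $D$ at eigenvalue $\lambda$ can be assigned to a cube with $\lambda_1(D\cap Q_\alpha)\le\lambda+C$.

The cubes contained in $\Omega$ receive at most $\Pi(d)W(\lambda+C)^{d/2}(1+\varepsilon)^d|\Omega|$ domains in total. By the Faber–Krahn inequality, the others receive at most
$$2^d\gamma(d)W(\lambda+C)^{d/2}\,\big|\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\le2s\sqrt d\}\big|.$$
Let $\lambda\to\infty$, and then $s,\varepsilon\to0$. This gives $\mathrm{Pl}(\Omega)\le\Pi(d)$.

### 3.2. Prescribing an eigenfunction by perforating a small ball

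From now on in this section $d\ge3$. We use two convergence facts.

**(F1)** (Dal Maso–Malusa [DM].) Let $m$ be a finite nonnegative measure, compactly supported in $\Omega$, that charges no set of capacity zero. There are finite unions $F_n$ of disjoint closed balls such that the inverse Dirichlet Laplacians of $\Omega\setminus F_n$, extended by zero, converge strongly on $L^2(\Omega)$ to $(-\Delta+m)^{-1}$. The construction puts one ball in each cube of positive $m$-measure in a grid of mesh tending to zero. So $F_n$ eventually lies in any given neighbourhood of $\operatorname{supp}m$.

**(F2)** Suppose self-adjoint operators on $L^2(\Omega)$ converge strongly and are uniformly bounded from $L^2$ to $H_0^1(\Omega)$. By Rellich's theorem, they converge in norm. So a simple nonzero eigenvalue of the limit is approximated by simple eigenvalues, and the eigenfunctions converge in $L^2$. This convergence is locally uniform on any fixed open set where they solve Helmholtz equations with bounded eigenvalues.

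**Proposition 9.** Let $\Omega$ be a smooth bounded domain, $B\Subset\Omega$ a ball of radius $r$, and $U=\Omega\setminus\overline B$. Suppose $\lambda>16j_{\nu,1}^2/r^2$ is not a Dirichlet eigenvalue of $U$. Let $C\subset U$ be compact with $U\setminus C$ connected, and let $(\Delta+\lambda)h=0$ near $C$.

Then for every $\varepsilon>0$ there is a finite union $F\subset\Omega$ of disjoint closed balls, in the $\varepsilon$-neighbourhood of $B$, with the following property. The domain $\Omega\setminus F$ has a simple eigenvalue within $\varepsilon$ of $\lambda$, with an eigenfunction that is within $\varepsilon$ of $h$ on $C$.

*Proof.* Rescale so that $B$ is the unit ball.

**Step 1: Runge approximation.** This is the duality argument of Lax and Malgrange. Let $\mathcal G$ be the Dirichlet Green function of $\Delta+\lambda$ in $U$. We claim that $h|_C$ lies in the uniformly closed span of the Poisson kernels $\partial_{n_z}\mathcal G(z,\cdot)$, with $z$ in the open upper hemisphere of $\partial B$.

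Suppose a signed measure $\alpha$ on $C$ annihilates these kernels. Then $w=\int\mathcal G(\cdot,x)\,d\alpha(x)$ has zero Cauchy data on the hemisphere. By unique continuation, $w=0$ on $U\setminus C$. Take a cutoff $\chi$ equal to $1$ near $C$ and supported where $h$ is defined. Then $\int h\,d\alpha=\langle w,(\Delta+\lambda)(\chi h)\rangle=0$. The claim follows by Hahn–Banach.

Replace the point sources by narrow bumps. We obtain $g=\sum a_ig_i$ on $\partial B$, where the $g_i\ge0$ are smooth, nonzero, and supported in disjoint closed caps of the open upper hemisphere. The solution of
$$(\Delta+\lambda)u_g=0\text{ in }U,\qquad u_g|_{\partial B}=g,\qquad u_g|_{\partial\Omega}=0$$
is within $\varepsilon/2$ of $h$ on $C$. By adding tiny terms, we may assume that both signs occur among the $a_i$.

**Step 2: a nonnegative potential.** Choose open caps with $\operatorname{supp}g_i\subset\Sigma_i\Subset\Sigma_i'$, where the $\Sigma'_i$ have disjoint closures in the open upper hemisphere. Writing $\hat x=x/|x|$, put
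$$D_+=\{|x|<\tfrac13\}\cup\bigcup_{a_i>0}\{0<|x|<1:\hat x\in\Sigma_i\},$$
$$D_-=\Big\{\tfrac12<|x|<1:\hat x\notin\bigcup_{a_i>0}\overline{\Sigma_i'}\Big\}.$$
These are Lipschitz domains with disjoint closures. The connectedness of $D_-$ uses $d\ge3$. Each contains a ball of radius $1/4$, so $\lambda_\pm:=\lambda_1(D_\pm)<\lambda$. Let $\varphi_\pm$ be their positive first eigenfunctions, extended by zero, and put $D=D_+\cup D_-$.

Let $t=1-|x|$ and $\tilde g(x)=g(\hat x)$. Let $\chi(t)\ge0$ be smooth, equal to $1$ near $0$, and zero for $t\ge1/4$. Put
$$p=\chi(t)\Big(\tilde g-\frac{t^2}2(\Delta+\lambda)\tilde g\Big).$$
Then $p=g$ and $\partial_tp=0$ on $\partial B$, and $(\Delta+\lambda)p=O(t)$. On $D_\pm$ we have $\pm p\ge-O(t^2)$. By Hopf's lemma, $\varphi_\pm\ge c_0t$ on $D_\pm\cap\operatorname{supp}p$, for some $c_0>0$.

Define $u\in H_0^1(\Omega)$ by
$$u=u_g\text{ in }U,\qquad u=M(\varphi_+-\varphi_-)+p\text{ in }B.$$
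For large $M$, on $D_\pm$ we have $\pm u\ge M\varphi_\pm/2$, and $\pm(\Delta+\lambda)u$ is within a factor $2$ of $M(\lambda-\lambda_\pm)\varphi_\pm$. So
$$V=\frac{(\Delta+\lambda)u}u$$
is smooth, positive and bounded on $D$.

Let $\Gamma=\{g\ne0\}\subset\partial B$. The jump of the radial derivative across $\Gamma$ is $J=\partial_ru_g+M\partial_t(\varphi_+-\varphi_-)$. For large $M$ it has the sign of $g$. Put $\sigma=J/g>0$ on $\Gamma$.

Set $V=0$ on $U$, $V=\infty$ on $B\setminus D$, and $\sigma=\infty$ on $\partial B\setminus\Gamma$. Consider the closed form
$$\mathfrak a(f)=\int_\Omega\big(|\nabla f|^2+Vf^2\big)+\int_{\partial B}\sigma f^2$$
on those $f\in H_0^1(\Omega)$ for which it is finite. It defines an operator with compact resolvent on $L^2(U\cup D)$. Its domain contains $u$, since $\int\sigma u^2=\int_\Gamma Jg<\infty$.

Every $f$ in the form domain has zero trace on $\partial U\setminus\Gamma$ and on $\partial D_\pm\setminus\Gamma$. Near $\overline\Gamma$, the function $u$ is smooth up to $\partial B$ from either side. Green's formula on $U$ and on $D_\pm$ therefore gives
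$$\int_\Omega(\nabla u\cdot\nabla f-\lambda uf)=-\int_DVuf-\int_\Gamma Jf .$$
So $u$ is an eigenfunction of $\mathfrak a$ with eigenvalue $\lambda$.

**Step 3: making the eigenvalue simple.** Let $\mathcal E$ be the eigenspace. We claim that if $f\in\mathcal E$ and $\nabla(f/u)=0$ on $D$, then $f\in\mathbb Ru$.

Subtract a multiple of $u$ so that $f=0$ on $D_-$. Near a point of $\{g<0\}$, the function $f$ then solves $(\Delta+\lambda)f=0$ across $\partial B$ and vanishes on one side. By analyticity $f=0$ on $U$. Its trace on $\{g>0\}$ is thus zero. Since $f$ is a multiple of $u$ on $D_+$, it vanishes there too. This proves the claim.

As $\mathcal E$ is finite dimensional, there is $\zeta\in C_c^\infty(D)$ with $\zeta u\ge0$ such that the nonnegative form
$$\mathfrak q(f)=2\int\zeta u\,|\nabla(f/u)|^2$$
on $\mathcal E$ has kernel exactly $\mathbb Ru$.

For small $s$, put $u_s=u+s\zeta$, and replace $V$ on $D$ by $V_s=(\Delta+\lambda)u_s/u_s>0$. Then $u_s$ is an eigenfunction of the new form with eigenvalue $\lambda$, and $u_s=u_g$ on $U$. With $\mathcal L=\Delta+\lambda-V$, we have $V_s=V+s\,\mathcal L\zeta/u+O(s^2)$ in $L^\infty$. For $f\in\mathcal E$, the equations $\mathcal Lf=\mathcal Lu=0$ on $D$ give
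$$\int\frac{\mathcal L\zeta}u f^2=\int\zeta\,\mathcal L(f^2/u)=\mathfrak q(f).$$
By first-order perturbation theory, exactly one eigenvalue issuing from $\lambda$ has zero derivative at $s=0$. So $\lambda$ is simple for small $s\ne0$. Fix such an $s$.

**Step 4: replacing the potential by holes.** The measures $m_n=\min(V_s,n)\,dx+\min(\sigma,n)\,dS$ are finite, supported in $\overline B$, and charge no set of capacity zero. By the monotone convergence theorem for forms [Si], $(-\Delta+m_n)^{-1}$ converges strongly to the inverse of the operator of Step 3, extended by zero. Apply (F2), fix a large $n$, and then apply (F1) and (F2). ∎

### 3.3. From partitions to Helmholtz solutions

The use of Runge approximation to prescribe level sets follows Enciso and Peralta-Salas [EP]. The idea of separating the cells of a partition by one connected thin wall appears in [HH, §6].

**Lemma 10.** Let $U$ be a smooth bounded domain. Let $D_1,\dots,D_n\subset U$ be disjoint open sets with $\lambda_1(D_i)<\Lambda$. Then there exist:

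- $\lambda\in(\Lambda,\Lambda+1)$ that is not a Dirichlet eigenvalue of $U$;
- a compact set $C\subset\bigcup D_i$ with $U\setminus C$ connected;
- a solution $h$ of $(\Delta+\lambda)h=0$ near $C$,

such that every continuous function uniformly close enough to $h$ on $C$ has at least $n$ nodal domains inside $C$.

*Proof.* Shrink the $D_i$ to smooth sets with disjoint closures, keeping $\lambda_1(D_i)<\Lambda$. Choose a finite union $Y$ of lines such that $Z=(\mathbb R^d\setminus\bigcup D_i)\cup Y$ is connected. Lines have capacity zero for $d\ge3$. So there are smooth open sets $A_i\Subset D_i\setminus Y$ with $\lambda_1(A_i)<\Lambda$.

The set $Z$ is connected and unbounded, so it misses the bounded components of $\mathbb R^d\setminus\bigcup\overline{A_i}$. Filling in these components, we may assume that this complement is connected.

Choose $\lambda\in(\Lambda,\Lambda+1)$ outside the spectra of $U$ and of all $A_i$. Solve $(\Delta+\lambda)h=0$ in $A_i$ with $h=-1$ on $\partial A_i$. Testing against a first eigenfunction $\varphi\ge0$ of $A_i$ gives
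$$(\lambda-\lambda_1(A_i))\int h\varphi=-\int_{\partial A_i}\partial_n\varphi>0.$$
So $h$ is positive somewhere in each $A_i$.

Obtain $C$ by removing a thin boundary collar from $\bigcup A_i$. Then $h<0$ on $\partial C$, and $h$ is positive somewhere in each $C\cap A_i$. These conditions are stable under uniform perturbation and force $n$ nodal domains.

Finally, $U$ and $\mathbb R^d\setminus C$ are connected open sets that cover $\mathbb R^d$. By Mayer–Vietoris, their intersection is connected. ∎

### 3.4. The maximiser

Start with a smooth bounded domain $\Omega_0\supset\overline{B(0,r_0)}$. Given $\Omega_{k-1}\supset\overline{B(0,r_{k-1})}$, put $O_k=\Omega_{k-1}\setminus\overline{B(0,r_{k-1})}$. Choose a ball $B\Subset B(0,r_{k-1})\setminus\{0\}$.

Fill $O_k$ with small cubes, each containing a scaled copy of a nearly optimal configuration for $\Pi(d)$. For arbitrarily large $\Lambda_k\ge k$, this gives
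$$n_k\ge(1-1/k)\,\Pi(d)\,W|O_k|\Lambda_k^{d/2}$$
disjoint open subsets of $O_k$ with first eigenvalue less than $\Lambda_k$.

Apply Lemma 10 with $U=\Omega_{k-1}\setminus\overline B$, and then Proposition 9. We obtain a smooth domain $\Omega_k=\Omega_{k-1}\setminus F_k$ with $F_k\subset B(0,r_{k-1})\setminus\{0\}$. It has a simple eigenvalue in $(\Lambda_k,\Lambda_k+1)$. The eigenfunction satisfies the strict sign conditions of Lemma 10 on a compact subset of $O_k$, so it has at least $n_k$ nodal domains.

A point has capacity zero. By (F2), the inverse Laplacian of $\Omega_k\setminus\overline{B(0,r)}$ converges in norm to that of $\Omega_k$ as $r\to0$. The inverse Laplacian of any intermediate open set lies between these two operators. So we can choose $r_k<r_{k-1}/2$, with $\overline{B(0,r_k)}\subset\Omega_k$, such that every open set between $\Omega_k\setminus\overline{B(0,r_k)}$ and $\Omega_k$ retains such a simple eigenvalue and these sign conditions.

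Put $\Omega=\Omega_0\setminus(\{0\}\cup\bigcup_kF_k)$. The removed balls are disjoint and accumulate only at $0$. So $\Omega$ is open and connected, and its boundary is smooth away from $0$.

For every $k$, the domain $\Omega$ has a simple eigenvalue in $(\Lambda_k,\Lambda_k+1)$ whose eigenfunction has at least $n_k$ nodal domains. Since $|O_k|\to|\Omega|$, Weyl's law gives $\limsup_j\mu(u_j)/j\ge\Pi(d)$ in every eigenbasis. Together with §3.1, this proves Theorem 2. ∎

## 4. Proof of Theorem 3

The bound $\Pi(d)\le\gamma(d)$ is the Faber–Krahn inequality. For the lower bounds, suppose that the translates of a bounded open set $D$ by a lattice with $\beta$ points per unit volume are disjoint. Counting translates in a large cube gives
$$\Pi(d)\ge\frac{\beta}{W\lambda_1(D)^{d/2}}.\tag{7}$$

**Comparison with boxes.** The centrally symmetric hexagon
$$T=\{(x,y)\in(0,1)^2:\varepsilon<x+y<2-\varepsilon\}$$
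tiles the plane by lattice translations and has area $1-\varepsilon^2$. The function $\sin\pi x\sin\pi y$ vanishes to second order at the two removed corners. Cutting it off there gives $\lambda_1(T)\le2\pi^2+O(\varepsilon^4)$. Applying (7) to $T\times(0,1)^{d-2}$ gives, for small $\varepsilon$,
$$\Pi(d)\ge\rho(d)\big(1+\varepsilon^2-O(\varepsilon^4)\big)>\rho(d).$$

**Comparison with balls.** Let $j=j_{\nu,1}$ and $B=B(0,j)$, so that $\lambda_1(B)=1$. Let $\varphi\ge0$ be the first eigenfunction, extended by zero and normalised by $|\nabla\varphi|=1$ on $\partial B$. Then $(\Delta+1)\varphi$ is surface measure on $\partial B$. Integrating this equation, and using Rellich's identity, gives
$$\int\varphi=|\partial B|,\qquad\int\varphi^2=\frac j2|\partial B|.$$

Put $t=2/d$, $\varphi_w=\varphi(\cdot-w)$, and
$$F(w)=\int_{\partial B+w}\varphi\,dS+2t\int\varphi\varphi_w,\qquad\beta=\frac{j^2}{d(d+4)|B|}.$$
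Then $\beta\int F=\beta(1+2t)|\partial B|^2=t\int\varphi^2$. By Siegel's mean value theorem [Sg], the average of $\sum_{w\ne0}F(w)$ over lattices of density $\beta$ is $\beta\int F$. Choose such a lattice with $\sum_{w\ne0}F(w)\le t\int\varphi^2$.

Let $\Phi=\sum_{w\ne0}\varphi_w$, $f=(\varphi-\Phi)_+$ and $D=\{f>0\}$. The lattice translates of $D$ are disjoint, because $\varphi>\varphi_w$ on $D$ for all $w\ne0$. Testing $(\Delta+1)(\varphi-\Phi)$ against $f$, and using $0\le f\le\varphi$, gives
$$\int\big(|\nabla f|^2-f^2\big)\le\sum_{w\ne0}\int_{\partial B+w}\varphi\,dS.$$
Also $f^2\ge\varphi^2-2\varphi\Phi$. Hence
$$\int|\nabla f|^2-(1+t)\int f^2\le\sum_{w\ne0}F(w)-t\int\varphi^2\le0.$$
The choice of lattice gives $2\int\varphi\Phi\le\int\varphi^2$, so $f\not\equiv0$. Therefore $\lambda_1(D)\le1+2/d$.

Lorch's inequality [Lo] states that $j^2>(\nu+1)(\nu+5)=d(d+8)/4$. So $\beta|B|\ge1/4$. Since $\gamma(d)=1/(W|B|)$, inequality (7) gives
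$$\Pi(d)\ge\frac{\gamma(d)}{4(1+2/d)^{d/2}}\ge\frac{\gamma(d)}{4e}.\qquad∎$$
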